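\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nb}{N_{[\ ]}}
\newcommand{\one}{\mathbf{1}}

\title{Apportionment, Bracketing Covers of Optimal Order, and Applications to Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use Jefferson's apportionment method to construct bracketing covers for $d$-dimensional axis-parallel boxes anchored in $0$. They show that the bracketing number is at most $\min\{d+1,\ e^{3/2}(1-\delta)^{-2}\}\,\delta^{-d}$ for all $d\in\N$ and $0<\delta<1$. For $\delta$ bounded away from $1$ this matches the known lower bound $\delta^{-d}$ up to a factor independent of the dimension. On the whole range of $\delta$ the factor $d+1$ is best possible in every dimension. Together with a reflection argument, the covers yield $N$-point sets with star-discrepancy at most $\sqrt{2d/N}$ for all $d$ and $N$. The best previous bound was $2.3463\sqrt{d/N}$.
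\end{abstract}

\section{Introduction}

In 1792 Jefferson proposed a rule for distributing $K$ seats among $d$ states: divide all populations by a common number, round down, and adjust the divisor until exactly $K$ seats are handed out, see \cite{BY01}. In this paper we apply the rule to the logarithms of the coordinates of a point $x\in[0,1]^d$. It then provides a ratio $q\in[0,1]$ and integers $k_i\ge0$ with
$$q^{k_i+1}\le x_i\le q^{k_i}\quad\text{for all } i,\qquad k_1+\dots+k_d=K,$$
see Lemma~\ref{lem:app}. The point is that $K$ can be prescribed in advance. This reduces the construction of a bracketing cover in dimension $d$ to the iteration of one function of one variable. We now introduce the necessary notions and describe the results.

\paragraph{Bracketing numbers.} For $x\in[0,1]^d$ put $V(x):=x_1\cdots x_d$. Inequalities between vectors are understood component-wise. A box $[x,y]\subset[0,1]^d$ is a \textbf{$\delta$-bracket} if its weight $V(y)-V(x)$ is at most $\delta$. The \textbf{bracketing number} $\Nb(d,\delta)$ is the least number of $\delta$-brackets that cover $[0,1]^d$. Clearly $\Nb(1,\delta)=\lceil\delta^{-1}\rceil$. Improving on \cite{Gne08a}, Gnewuch, Pasing and Wei{\ss} proved the following bound.

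\begin{theorem}[\cite{GPW21}, Theorem 2.5]
For $d\in\N$ and $0<\delta<1$,
$$\Nb(d,\delta)\le\max\left(1.1^{d-101},1\right)\frac{d^d}{d!}\,(\delta^{-1}+1)^d.$$
\end{theorem}

A new analysis of a construction of Thi\'emard \cite{Thi01} then led to:

\begin{theorem}[\cite{Gne24}, Theorem 2.9]\label{thm:gne}
For $0<\delta<1$ we have $\Nb(2,\delta)\le2\delta^{-2}+\delta^{-1}$, and $\Nb(d,\delta)\le\frac{d^d}{d!}\delta^{-d}$ for $d\ge3$.
\end{theorem}

The most recent progress is due to Suzuki, who also settled a conjecture from \cite{Gne08b}.

\begin{theorem}[\cite{Suz26}]\label{thm:suz}
For $d\in\N$ and $0<\delta<1$ we have $\Nb(d,\delta)\ge\delta^{-d}$. For fixed $d$ we have $\delta^d\Nb(d,\delta)\to1$ as $\delta\to0$. Moreover,
$$\limsup_{d\to\infty}\Nb(d,\delta)^{1/d}\le\delta^{-1}+e+O(\delta)\qquad\text{as }\delta\to0.$$
\end{theorem}

For fixed $\delta$, these upper bounds still exceed the lower bound by a factor that is exponential in $d$. We remove this factor and prove
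\begin{equation}\label{eq:intro}
\Nb(d,\delta)\le\min\left\{d+1,\ \frac{e^{3/2}}{(1-\delta)^2}\right\}\delta^{-d}
\qquad\text{for all } d\in\N,\ 0<\delta<1,
\end{equation}
see Theorem~\ref{thm:main}. In particular, $\delta^{-d}\le\Nb(d,\delta)\le18\,\delta^{-d}$ for $\delta\le1/2$. No absolute constant works for all $\delta<1$: the best constant in dimension $d$ is exactly $d+1$. For fixed $d$ and $\delta\to0$, Theorem~\ref{thm:suz} remains more precise than \eqref{eq:intro}.

The closest earlier construction is the shell construction of \cite{Suz26}. It also uses cells of geometric grids and counts them as integer compositions. There the grid is chosen according to the volume of the point to be covered, so that at least about $d$ values of $k_1+\dots+k_d$ have to be admitted in a typical shell. Apportionment needs only one value.

\paragraph{Discrepancy.} The \textbf{star-discrepancy} of an $N$-point set $P\subset[0,1)^d$ is
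$$D_N^*(P):=\sup_{x\in[0,1]^d}\left|\frac1N|P\cap[0,x)|-V(x)\right|.$$
Let $D^*(N,d)$ be its infimum over all such $P$. The \textbf{inverse of the star-discrepancy} $N^*(\varepsilon,d)$ is the least $N$ with $D^*(N,d)\le\varepsilon$. By \cite{HNWW01} there is a constant $C$ with $D^*(N,d)\le C\sqrt{d/N}$, and hence $N^*(\varepsilon,d)\le\lceil C^2d\varepsilon^{-2}\rceil$. Neither exponent in the latter bound can be lowered, see \cite{Dic26}. The first explicit value $C=10$ is due to \cite{Ais11}. Later values include $2.5287$ in \cite{GH21}, $2.4968$ in \cite{GPW21}, $2.4632$ in \cite{Wei26} and $2.3463$ in \cite{Suz26}. We show in Corollary~\ref{cor:C} that
$$D^*(N,d)\le\sqrt{2d/N}\qquad\text{and}\qquad N^*(\varepsilon,d)\le\lceil2d\varepsilon^{-2}\rceil.$$
The proof uses \eqref{eq:intro} for $N<4d$. For larger $N$ it replaces the usual chaining by a reflection argument (Theorem~\ref{thm:refl}).

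\section{Bracketing Number of Optimal Order}

We first describe the covers and then estimate their size. For $q\in[0,1]$ and $k\in\N_0^d$ we write $q^k:=(q^{k_1},\dots,q^{k_d})$ with $0^0:=1$, and $|k|:=k_1+\dots+k_d$. Furthermore, $\one:=(1,\dots,1)$.

\subsection{Construction of the Covers}

\begin{lemma}[Jefferson's method]\label{lem:app}
Let $K\in\N$ and $x\in[0,1]^d$. There are $q\in[0,1]$ and $k\in\N_0^d$ with $|k|=K$ and $q^{k+\one}\le x\le q^k$, such that $x_i=q^{k_i}$ for some $i$ with $k_i\ge1$.
\end{lemma}

\begin{proof}
Start with $k=0$ and repeat the following step $K$ times: choose an index $i$ that minimizes $x_i^{1/(k_i+1)}$, and increase $k_i$ by one. Since $x_i^{1/n}$ is non-decreasing in $n$, the successive minima are non-decreasing. Let $q$ be the last one. At the end, $q\le x_i^{1/(k_i+1)}$ for all $i$, and $x_i^{1/k_i}\le q$ whenever $k_i\ge1$. Equality holds for the index chosen last.
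\end{proof}

Given $K\in\N$, we use throughout this section the notation
$$p:=\frac dK,\qquad r:=\frac Kd,\qquad n_K:=\binom{K+d-1}{d-1},$$
$$m:=\max_{z\ge0}\,(z-z^{1+p})=\frac{r^r}{(1+r)^{1+r}}=\frac{p}{(1+p)^{1+1/p}}.$$
There are $n_K$ vectors $k\in\N_0^d$ with $|k|=K$, and
\begin{equation}\label{eq:binom}
rn_K=\binom{K-1+d}{d},\qquad(1+r)n_K=\binom{K+d}{d}.
\end{equation}
For $m<\delta<1$ define
$$z_0:=0,\qquad z_{j+1}:=\delta+z_j^{1+p}.$$
Since $z_1=\delta$ and $z_{j+1}-z_j\ge\delta-m$, we have
\begin{equation}\label{eq:linear}
z_j\ge m+j(\delta-m)\qquad\text{for } j\ge1.
\end{equation}

\begin{proposition}\label{prop:cover}
Let $K,j\in\N$ and $m<\delta<1$.
\begin{itemize}
\item[(a)] If $z_j\ge1$, then $\Nb(d,\delta)\le jn_K$.
\item[(b)] If $z_j\ge(1-\delta)^r$, then $\Nb(d,\delta)\le(j+r)n_K$.
\end{itemize}
\end{proposition}

\begin{proof}
In both cases we may take $j$ minimal, so that $z_{j-1}<1$. Put $q_\nu:=\min(z_\nu,1)^{1/K}$ and consider the $jn_K$ boxes
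$$\left[q_{\nu-1}^{k+\one},\ q_\nu^{k}\right],\qquad1\le\nu\le j,\quad|k|=K.$$
Their weights are $q_\nu^K-q_{\nu-1}^{K+d}\le z_\nu-z_{\nu-1}^{1+p}=\delta$. Given $x$, choose $q$ and $k$ as in Lemma~\ref{lem:app}. If $q\le q_j$, then $q_{\nu-1}\le q\le q_\nu$ for some $\nu\le j$, and $x$ lies in one of these boxes. This proves (a).

For (b) it remains to cover the points with $q>q_j$. Let $k_i'$ be the least $n\in\N_0$ with $x_i\ge q_j^{n+1}$. Then $k'\le k$. For the distinguished index of Lemma~\ref{lem:app} we have $x_i=q^{k_i}>q_j^{k_i}$, and so $k_i'<k_i$. Hence $x\in[q_j^{k'+\one},q_j^{k'}]$ with $|k'|\le K-1$. By \eqref{eq:binom} there are $rn_K$ such boxes, and each has weight at most $1-q_j^d=1-z_j^p\le\delta$.
\end{proof}

\subsection{Upper Bound on the Bracketing Number}

\begin{theorem}\label{thm:main}
For all $d\in\N$ and $0<\delta<1$ we have
\begin{equation}\label{eq:const}
\Nb(d,\delta)\le\frac{e^{3/2}}{(1-\delta)^2}\,\delta^{-d}
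\end{equation}
and
\begin{equation}\label{eq:sharp}
\Nb(d,\delta)\le(d+1)\,\delta^{-d}.
\end{equation}
In no dimension can the factor $d+1$ in \eqref{eq:sharp} be replaced by a smaller number.
\end{theorem}

We prepare the proof with two lemmas, one for each bound. We use Stirling's formula in the form $\Gamma(t)=\sqrt{2\pi}\,t^{t-1/2}e^{-t+\mu(t)}$. By Binet's integral representation, $\mu$ is positive, decreasing and convex on $(0,\infty)$. Define $\beta=\beta_K>0$ by
$$\beta^{-d}:=\binom{K+d}{d}m^d=\binom{K+d}{d}\frac{K^Kd^d}{(K+d)^{K+d}}.$$
Then
\begin{equation}\label{eq:beta}
\beta^d\ge\sqrt{\frac{2\pi d}{1+p}}\qquad\text{and}\qquad\beta\ge1+\frac1d.
\end{equation}
The first estimate follows from Stirling's formula. The second holds because $\beta_1=1+1/d$ and $(\beta_{K+1}/\beta_K)^d=(1+\frac1{K+d})^{K+d}/(1+\frac1K)^K>1$.

\begin{lemma}\label{lem:time}
Let $m<\delta<1$ and $\epsilon:=\log(\delta/m)$. The least $J$ with $z_J\ge1$ satisfies $J\le m^{-1}\sqrt{\pi/\epsilon}$.
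\end{lemma}

\begin{proof}
The function $\phi(z):=\delta-z+z^{1+p}$ is convex, and $0<\phi\le\delta=\phi(0)$ on $[0,1]$. For $0\le j\le J-2$ put $a:=\phi(z_j)=z_{j+1}-z_j$ and $a':=\phi(z_{j+1})$. Bounding $\phi$ by its chord and comparing the logarithmic with the arithmetic mean, we get
$$\int_{z_j}^{z_{j+1}}\frac{\mathrm dz}{\phi(z)}+\frac12\log\frac{a'}a\ \ge\ \frac{a+a'}2\cdot\frac{\log a'-\log a}{a'-a}\ \ge\ 1,$$
where the last quotient is read as $1/a$ if $a=a'$. Summation over $j$ gives
$$J-1\le\int_0^1\frac{\mathrm dz}{\phi(z)}=\sum_{n\ge1}\delta^{-n}I_n,\qquad I_n:=\int_0^1(z-z^{1+p})^{n-1}\,\mathrm dz.$$
The substitution $z=s^r$ and Stirling's formula yield
$$I_n=r\,\frac{\Gamma(rn)\Gamma(n)}{\Gamma(rn+n)}=\sqrt{\frac{2\pi r(1+r)}n}\;m^n\,e^{\mu(rn)+\mu(n)-\mu(rn+n)}.$$
The exponent decreases in $n$, since $\mu'$ is increasing. Hence $\sqrt n\,m^{-n}I_n\le m^{-1}I_1=m^{-1}$. As $t\mapsto e^{-\epsilon t}t^{-1/2}$ is convex,
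$$m(J-1)\le\sum_{n\ge1}\frac{e^{-\epsilon n}}{\sqrt n}\le\int_{1/2}^\infty\frac{e^{-\epsilon t}}{\sqrt t}\,\mathrm dt\le\sqrt{\frac\pi\epsilon}-\sqrt2\,e^{-\epsilon/2}.$$
The claim follows from $e^{-\epsilon/2}=\sqrt{m/\delta}\ge m$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $d\ge3$ and $K\in\N$, and put
$$w:=\beta\left(\frac{1+p}{1+p/(d+1)}\right)^{1/d}.$$
Then $(1-\beta m)^r\le m\,(1+K(w-1))$.
\end{lemma}

\begin{proof}
For $K=1$ we have $\beta m=(d+1)^{-1/d}\ge\frac12$ and $(mw)^d=\frac{d+1}{2d+1}>\frac12$, which proves the claim. Let $K\ge2$ and put
$$\ell:=\log(1+p),\qquad u:=\log\Big(1+\frac p{d+1}\Big),\qquad\eta:=1+\frac1d,$$
$$b:=d(w-1),\qquad E(p):=(1+p)^{1+1/p}-p=\frac pm-p.$$
Note that $u\le\min\{p/4,\ \log(3/2)\}$. Since $\beta\ge\eta$, it suffices to show
$$U:=\frac pm(1-\eta m)^r-p\ \le\ b.$$
For $p\ge1$ Bernoulli's inequality gives $(1-\eta m)^r\le1-r\eta m$. For all $p$ we have $(1-\eta m)^r\le e^{-r\eta m}\le1-r\eta m+(r\eta m)^2/2$. Hence
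\begin{equation}\label{eq:U}
U+\eta\le E(p)\quad\text{if } p\ge1,\qquad U+\eta\le E(p)+\frac{8}{9(p+E(p))}\quad\text{for all } p.
\end{equation}
The function $E$ is concave, because
$$E''(p)=(1+p)^{1+1/p}p^{-4}\Big(\ell^2-\frac{p^2}{1+p}\Big)\le0.$$
As $E(0+)=e$ and $E(1)=3$, we have $E\ge e$ on $(0,1]$. The tangents at $p=1$ and $p=4$ give
\begin{equation}\label{eq:tangents}
E(p)\le2.773+0.228\,p\qquad\text{and}\qquad E(p)\le3.009+0.118\,p.
\end{equation}

Next we bound $b$ from below. With $\Lambda:=\frac12\log(2\pi d)$, estimate \eqref{eq:beta} gives $d\log w\ge\Lambda+\ell/2-u$. Here $\ell/2\ge u$, since $p\le d^2-1$. Therefore $b\ge d(e^{\Lambda/d}-1)+\ell/2-u$. Moreover,
$$d(e^{\Lambda/d}-1)+1/d\ge2.227.$$
For $d\ge14$ this follows from $\Lambda>2.23$. For $3\le d\le13$ it is checked by evaluation, the smallest value being $2.2274\ldots$ at $d=3$. Thus
\begin{equation}\label{eq:b}
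b+\eta\ge3.227+\ell/2-u.
\end{equation}

If $p\le1$, then by \eqref{eq:U}, \eqref{eq:tangents} and \eqref{eq:b} it suffices that
$$3.227+\frac\ell2-\frac p4-\frac8{9(p+e)}\ge2.773+0.228\,p.$$
The left hand side is concave in $p$, and the inequality holds at $p=0$ and $p=1$.

If $1\le p\le7$, it suffices that $2.82+\ell/2\ge3.009+0.118\,p$. Again this follows from concavity and the values at the two endpoints.

If $p\ge7$, then $d/(1+p)=Kp/(1+p)\ge7/4$, and so
$$b+\eta\ge d\log w+1\ge\ell+\tfrac12\log(3.5\pi)-\log\tfrac32+1>\ell+1.79.$$
The quantities $\xi:=\ell/p$ and $\ell\xi$ decrease for $p\ge7$, so $\xi\le0.3$ and $\ell\xi\le0.62$. Hence
$$E(p)=1+(1+p)(e^\xi-1)\le1+\frac{\ell+\xi}{1-\xi/2}=1+\ell+\frac{\xi+\ell\xi/2}{1-\xi/2}<\ell+1.72,$$
and \eqref{eq:U} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with \eqref{eq:const}. The function $M(\kappa):=\kappa^\kappa d^d/(\kappa+d)^{\kappa+d}$ decreases from $1$ to $0$ on $(0,\infty)$, and $(\log M)'(\kappa)=-\log(1+d/\kappa)$. Choose $\kappa$ with $M(\kappa)=e^{-1/2}\delta^d$ and put
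$$K:=\lceil\kappa\rceil,\qquad\bar p:=d/\kappa\ge p,\qquad L:=\log(1+\bar p),\qquad\xi:=L/\bar p\in(0,1).$$
Since $m^d=M(K)$, the number $\gamma:=d\log(\delta/m)$ lies in $[\frac12,\frac12+L]$. By \eqref{eq:binom} and \eqref{eq:beta} we have $n_Km^d\le p/\sqrt{2\pi d(1+p)}$. Proposition~\ref{prop:cover}(a) and Lemma~\ref{lem:time} therefore give
$$\delta^d\Nb(d,\delta)\le e^\gamma\frac p{\sqrt{2\pi d(1+p)}}\cdot\frac1m\sqrt{\frac{\pi d}\gamma}=\frac{e^\gamma}{\sqrt{2\gamma}}\,(1+p)^{1/2+1/p}.$$
The first factor increases for $\gamma\ge\frac12$. The second equals $\exp(y\coth y)$ with $y=\frac12\log(1+p)$, so it increases in $p$. Hence
$$\delta^d\Nb(d,\delta)\le\frac{e^{1/2+3L/2+\xi}}{\sqrt{1+2L}}.$$
From $\delta>M(\kappa)^{1/d}=\frac{\bar p}{1+\bar p}e^{-\xi}$ and $\xi<1$ we obtain
$$e^{L+\xi/2}(1-\delta)\le e^{\xi/2}+L\,\frac{\sinh(\xi/2)}{\xi/2}\le e^{1/2}(1+0.64L).$$
Consequently,
$$(1-\delta)^2\delta^d\Nb(d,\delta)\le e^{3/2}\left(\frac{(1+0.64L)^4}{(1+2L)e^L}\right)^{1/2}\le e^{3/2},$$
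where the last step follows by comparing Taylor coefficients.

We turn to \eqref{eq:sharp}. It is obvious for $d=1$ and follows from Theorem~\ref{thm:gne} for $d=2$. Let $d\ge3$ and now choose $K\in\N$ with
$$\binom{K-1+d}d\le\delta^{-d}<\binom{K+d}d.$$
Then $\delta>\beta m>m$. Let $j$ be the largest integer with $(j+r)n_K\le(d+1)\delta^{-d}$. By Proposition~\ref{prop:cover}(b) it suffices to show that $j\ge1$ and $z_j\ge(1-\delta)^r$.

Since $K+r=(d+1)r$ and $K+d+1+r=(d+1)(1+r)$, the identities \eqref{eq:binom} imply $K\le j\le K+d$. The maximality of $j$ means that $\delta>m\,w(j)$, where
$$w(t):=\beta\left(\frac{(d+1)(1+r)}{t+1+r}\right)^{1/d}.$$
For $K\le t\le K+d$ we have $w(t)\ge\beta\ge1+\frac1d$ and $\frac t{t+1+r}\le\frac d{d+1}$. Thus
$$\frac{\mathrm d}{\mathrm dt}\,t\,(w(t)-1)=w(t)-1-\frac{t\,w(t)}{d(t+1+r)}\ge\frac d{d+1}\,w(t)-1\ge0.$$
The value $w(K)$ is the number $w$ of Lemma~\ref{lem:end}. Using \eqref{eq:linear} and that lemma, we conclude
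$$z_j\ge m\big(1+j(w(j)-1)\big)\ge m\big(1+K(w-1)\big)\ge(1-\beta m)^r\ge(1-\delta)^r.$$

Finally, consider the point $\one$ and the $d$ points obtained from it by replacing one coordinate by $0$. A box containing two of them has weight $1$. Hence $\Nb(d,\delta)\ge d+1$ for every $\delta<1$. Letting $\delta\to1$ shows that \eqref{eq:sharp} is sharp.
\end{proof}

Together with the lower bound in Theorem~\ref{thm:suz} we obtain:

\begin{corollary}
For $0<\delta<1$ we have $\lim_{d\to\infty}\Nb(d,\delta)^{1/d}=\delta^{-1}$. For $0<\delta\le1/2$ and all $d\in\N$ we have $\delta^{-d}\le\Nb(d,\delta)\le18\,\delta^{-d}$.
\end{corollary}

\begin{remark}\label{rem:pole}
The constant in \eqref{eq:const} has to grow as $\delta\to1$. For $\delta\ge1/e$ and $d=\lfloor1/\log(1/\delta)\rfloor$, the bound $\Nb(d,\delta)\ge d+1$ gives $\delta^d\Nb(d,\delta)\ge1/(e\log(1/\delta))$.
\end{remark}

\begin{remark}
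The corners of our brackets form a $\delta$-cover in the sense of \cite{GPW21} with at most twice as many points. By \cite[Lemma~1.18]{Gne08a}, the bracketing number of all axis-parallel boxes in $[0,1]^d$ is at most $\Nb(d,\delta/2)^2$. By \eqref{eq:const} it is therefore at most $322\,(2/\delta)^{2d}$.
\end{remark}

\section{Application to Discrepancy Bounds}

In this section $X=(X_j)_{j=1}^N$ is a Monte Carlo point set, that is, the $X_j$ are independent and uniformly distributed in $[0,1)^d$. By $Y_a$ we denote a Poisson variable with mean $a\ge0$, and $U,U_1,\dots,U_d$ are uniformly distributed on $[\log2-1,\log2]$. All these variables are independent, and $W:=U_1+\dots+U_d$.

\subsection{A Reflection Inequality}

Applying L\'evy's reflection argument to one coordinate after the other is a classical device for multiparameter processes, cf.\ \cite{Wic69,OP73}. Poisson increments are not symmetric, so we need information about their medians. Choi \cite{Cho94} proved that the median of $Y_a$ lies in $[a-\log2,\,a+\frac13)$, and that
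\begin{equation}\label{eq:choi}
\PP(Y_{n+\log2}\ge n+1)\ge\tfrac12\qquad\text{for all } n\in\N_0.
\end{equation}
We reduce the shift $\log 2$ by adding a uniform variable. Medians of such sums were studied in \cite{CR19}.

\begin{lemma}\label{lem:median}
For all $a\ge0$ we have $\PP(Y_a-a+U\ge0)\ge\frac12$ and $\PP(a-Y_a+\frac13\ge0)\ge\frac12$.
\end{lemma}

\begin{proof}
The second claim is contained in Choi's result. Let $G(a)$ be the first probability and let $n\in\N_0$. For $a\ge0$ with $n-1\le a-\log2\le n$ we have
\begin{align*}
G(a)&=\PP(Y_a\ge n+1)+(n+\log2-a)\,\PP(Y_a=n),\\
G'(a)&=(n+\log2-a)\big(\PP(Y_a=n-1)-\PP(Y_a=n)\big).
\end{align*}
On this interval $G$ increases for $a\le n$ and decreases for $a\ge n$, so its minimum is attained at an endpoint. Now $G(0)=\log2$, and $G(n+\log2)\ge\frac12$ by \eqref{eq:choi}.
\end{proof}

\begin{theorem}\label{thm:refl}
For all $d,N\in\N$ and $t>0$,
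$$\PP\big(D_N^*(X)>t\big)\le2^{d+1}\Big(\PP(Y_N-N+W>Nt)+\PP\big(N-Y_N+\tfrac d3>Nt\big)\Big).$$
\end{theorem}

\begin{proof}
Extend $X$ to an infinite independent sequence. Then $\Pi:=\{X_1,\dots,X_{Y_N}\}$ is a Poisson process of intensity $N$. Put $Z(x):=|\Pi\cap[0,x]|-NV(x)$. Fix a dyadic grid $\mathcal G=\{0,2^{-n},\dots,1\}^d$, and for $0\le i\le d$ let
$$\mathcal G_i:=\{x\in\mathcal G: x_1=\dots=x_i=1\},\qquad M_i:=\max_{x\in\mathcal G_i}Z(x).$$
Thus $M_d=Y_N-N$. We claim that for all real $s$ and $1\le i\le d$
\begin{equation}\label{eq:step}
\PP(M_{i-1}>s)\le2\,\PP(M_i+U_i>s).
\end{equation}
Order $\mathcal G_{i-1}$ so that the $i$-th coordinate is non-decreasing. Let $A_x$ be the event that $x$ is the first point with $Z(x)>s$. It depends only on the restriction of $\Pi$ to $\{y: y_i\le x_i\}$. Let $x'\in\mathcal G_i$ arise from $x$ by setting the $i$-th coordinate to $1$. Then $Z(x')-Z(x)$ is independent of $A_x$ and distributed as $Y_a-a$ with $a=N(V(x')-V(x))$. By Lemma~\ref{lem:median},
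$$\PP\big(A_x\cap\{M_i+U_i>s\}\big)\ge\tfrac12\,\PP(A_x).$$
Summing over $x$ proves \eqref{eq:step}. We apply it repeatedly, conditioning on $U_1,\dots,U_{i-1}$ in the $i$-th step, and obtain
$$\PP(M_0>Nt)\le2^d\,\PP(Y_N-N+W>Nt).$$
The same argument for $-Z$, with the constant $\frac13$ in place of $U_i$, gives
$$\PP\Big(\max_{x\in\mathcal G}\,(-Z(x))>Nt\Big)\le2^d\,\PP\big(N-Y_N+\tfrac d3>Nt\big).$$

Let $Z_0(x):=|X\cap[0,x]|-NV(x)$. If $Y_N\ge N$, then $Z\ge Z_0$, and if $Y_N\le N$, then $Z\le Z_0$. Both events are independent of $X$. Each has probability at least $\frac12$, because the median of $Y_N$ is $N$. So the last two estimates hold for $Z_0$ with an additional factor $2$. Finally, $\max_{\mathcal G}|Z_0|$ increases to $ND_N^*(X)$ as $n\to\infty$.
\end{proof}

\subsection{Bounds for the Star-Discrepancy}

Put $h(s):=(1+s)\log(1+s)-s$. From $\sinh(y)/y\le e^{y^2/6}$ we get
\begin{equation}\label{eq:mgf}
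\EE\,e^{\lambda W}\le\exp\Big(d\big((\log2-\tfrac12)\lambda+\lambda^2/24\big)\Big)\qquad\text{for }\lambda\ge0.
\end{equation}

\begin{corollary}\label{cor:prob}
Let $d,N\in\N$, $q\in(0,1)$ and $L:=(d+2)\log2+\log((1-q)^{-1})$. With probability at least $q$,
$$D_N^*(X)\le\sqrt{\frac{2L}N}+\frac{L+d}{3N}.$$
\end{corollary}

\begin{proof}
Let $s:=\sqrt{2L/N}+L/(3N)$. We may assume $s\le1$. For $\lambda:=\log(1+s)\le\log2$, estimate \eqref{eq:mgf} gives $\EE e^{\lambda W}\le e^{\lambda d/3}$. Also $\EE e^{\pm\lambda(Y_N-N)}\le\exp(N(e^\lambda-1-\lambda))$. By Markov's inequality, both probabilities in Theorem~\ref{thm:refl} with $t=s+d/(3N)$ are at most $e^{-Nh(s)}$. The standard inequality $h(\sqrt{2y}+y/3)\ge y$ shows that $Nh(s)\ge L$.
\end{proof}

For fixed $q$, large $d$ and large $N/d$, the resulting constant in front of $\sqrt{d/N}$ approaches $\sqrt{2\log2}=1.177\ldots$. With the help of Theorem~\ref{thm:main} we get a constant that is valid for all $d$ and $N$.

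\begin{corollary}\label{cor:C}
For all $d,N\in\N$ there is an $N$-point set $P\subset[0,1)^d$ with
$$D_N^*(P)\le\sqrt{\frac{2d}N}.$$
Hence $N^*(\varepsilon,d)\le\lceil2d\varepsilon^{-2}\rceil$ for all $\varepsilon\in(0,1]$.
\end{corollary}

\begin{proof}
Put $t:=\sqrt{2d/N}$.

First let $N<4d$, so that $t>0.707$. If $d\le3$, take $N$ points close to $(0.7,\dots,0.7)$. Their discrepancy is close to $\max(0.7,\,1-0.7^d)=0.7$. If $d\ge4$, use \eqref{eq:sharp} to cover $[0,1]^d$ by at most $(d+1)9^d$ brackets $[x,y]$ of weight at most $1/9$. If $D_N^*(X)>t$, then one of them satisfies
$$\tfrac1N|X\cap[0,y)|-V(y)>t-\tfrac19\qquad\text{or}\qquad V(x)-\tfrac1N|X\cap[0,x)|>t-\tfrac19.$$
Since $\sqrt N(t-\frac19)\ge\sqrt d(\sqrt2-\frac29)$, Hoeffding's inequality yields
$$\PP(D_N^*(X)>t)\le2(d+1)\,9^de^{-2d(\sqrt2-2/9)^2}\le2(d+1)e^{-0.64d}<1.$$

Now let $N\ge4d$, so that $t\le2^{-1/2}$. For $d=1$ equidistant midpoints have discrepancy $1/(2N)$. For $d=2$ the Hammersley set in base $2$ satisfies $ND_N^*(P)\le\frac72+\frac12\log_2N$ by \cite[Theorem~3.8]{Nie92}, and this is at most $2\sqrt N$ for $N\ge8$.

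Let $d\ge3$. For real $\lambda$ we have
$$\PP(Y_N=k)=e^{N(e^\lambda-1-\lambda)-\lambda(k-N)}\,\PP(Y_{Ne^\lambda}=k),$$
and $\PP(Y_a=k)\le(2ea)^{-1/2}$ for all $k$ by \cite[Proposition~A.2.7]{BHJ92}. Summing a geometric series gives, for $\lambda>0$ and real $y$,
\begin{equation}\label{eq:tail}
\PP\big(\pm(Y_N-N)>y\big)\le\frac{\exp\big(N(e^{\pm\lambda}-1\mp\lambda)-\lambda y\big)}{(1-e^{-\lambda})\sqrt{2eNe^{\pm\lambda}}}.
\end{equation}
For the upper tail we condition on $W$ and take $y=Nt-W$ and $\lambda=\log(1+t)$. With $Nt^2=2d$ and \eqref{eq:mgf} we obtain
$$\PP(Y_N-N+W>Nt)\le\sqrt{\frac{1+t}{4ed}}\,\exp\left(-d\Big(\frac{2h(t)}{t^2}-(\log2-\tfrac12)\lambda-\frac{\lambda^2}{24}\Big)\right).$$
The expression in the inner bracket decreases in $t$, and at $t=2^{-1/2}$ it equals $0.708\ldots>\log2$. So this tail contributes at most $2\sqrt{1.71/(12e)}<0.46$ to the bound in Theorem~\ref{thm:refl}.

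For the lower tail we take $y=Nt-d/3$ and $\lambda=t$ in \eqref{eq:tail}. Using $e^{-t}-1+t\le\frac{t^2}2-\frac{t^3}6+\frac{t^4}{24}$ and $1-e^{-t}\ge te^{-t/2}$, we get
$$2^{d+1}\,\PP\big(N-Y_N+\tfrac d3>Nt\big)\le\frac{2^{d+1}e^{t-d(1-t^2/12)}}{\sqrt{4ed}}\le\frac{2^{d+1}e^{0.71-23d/24}}{\sqrt{4ed}}<0.33.$$
Altogether $\PP(D_N^*(X)>t)<0.79$, and a suitable realization of $X$ exists.
\end{proof}

\section{Future Research}

Theorem~\ref{thm:main} determines the order of the bracketing number uniformly in the dimension, but leaves two finer questions about $C(\delta):=\sup_d\delta^d\Nb(d,\delta)$. First, we know that $1\le\limsup_{\delta\to0}C(\delta)\le e^{3/2}$. We do not know whether the value is $1$, that is, whether the limit in Theorem~\ref{thm:suz} is uniform in $d$. Second, by Remark~\ref{rem:pole} and \eqref{eq:const}, the growth of $C(\delta)$ as $\delta\to1$ lies between the orders $(1-\delta)^{-1}$ and $(1-\delta)^{-2}$. The exact order is open.

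We do not expect the constant $\sqrt2$ in Corollary~\ref{cor:C} to be optimal, and it would be interesting to decide whether $D^*(N,d)\le\sqrt{d/N}$ always holds. Furthermore, Theorem~\ref{thm:refl} relies on independence. The new covers can be inserted into the chaining arguments of \cite{GH21,GPW21} for negatively dependent sampling schemes, but we have no analogue of the reflection inequality in that setting.

\end{document}
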